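\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{thm}{Theorem}
\renewcommand{\thethm}{\Alph{thm}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Sph}{\mathbb{S}^{n-1}}
\newcommand{\mr}{M_{m,n}}
\newcommand{\tmn}{\mathbf{T}_{m,n}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\p}{\mathbf{p}}
\newcommand{\q}{\mathbf{q}}
\newcommand{\br}{\mathbf{r}}
\newcommand{\bs}{\mathbf{s}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\be}{\mathbf{e}}
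\newcommand{\sm}{\smallsetminus}
\newcommand{\nz}{\smallsetminus\{0\}}
\newcommand{\UA}{\operatorname{UA}}
\newcommand{\conv}{\operatorname{Conv}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\Span}{\operatorname{Span}}

\title{Total density of collections of subspaces\\
via removal of a nowhere dense set}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Khintchine's construction of singular linear forms can be carried out along any
totally dense collection of resonant sets. In 2026 Hong, Kleinbock and Neckrasov
proved two general theorems producing totally dense collections of affine
subspaces of matrices, and applied them to uniform approximation with restricted
numerators and denominators. We give a short proof of both theorems. They follow
from one topological criterion, which also identifies the totally dense
subcollection: it is obtained by deleting a canonical nowhere dense set of
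parameters.
\end{abstract}

\section{Introduction}\label{intro}

{\it Theorems A--D are due to Hong, Kleinbock and Neckrasov \cite{HKN}. Our
contribution is Theorem~\ref{criterion} and the proofs based on it.}

\subsection{Khintchine's construction and total density}

Let $\mr$ be the space of real $m\times n$ matrices. We write $|\cdot|$ and
$\|\cdot\|$ for the supremum and Euclidean norms. Given $P\subseteq\R^m$,
$Q\subseteq\R^n\nz$ and a non-increasing $\psi:\R_{>0}\to\R_{>0}$, let
$\UA_{P,Q}(\psi)$ consist of those $A\in\mr$ for which the inequalities
\begin{equation}\label{system}
|A\q-\p|\le\psi(t),\qquad |\q|\le t
\end{equation}
can be solved in $(\p,\q)\in P\times Q$ whenever $t$ is large enough.

In the classical case $P=\Z^m$, $Q=\Z^n\nz$, $n>1$, the work of Khintchine
\cite{Kh} and Jarn\'{\i}k \cite{J} shows that this set contains uncountably many
totally irrational matrices, however fast $\psi$ decays. Kleinbock,
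Moshchevitin, Warren and Weiss \cite{KMWW} isolated a property of the subspaces
$$
L_{\p,\q}:=\{A\in\mr: A\q=\p\}
$$
that makes the construction work.

\begin{definition}
A collection $\cL$ of proper affine subspaces of $\mr$ is \underline{dense} if
its union is dense. A dense collection is \underline{totally dense} if the set
\begin{equation}\label{star}
\overline{\bigcup\{L'\in\cL: L'\cap L\cap W\ne\varnothing\}}
\end{equation}
has an interior point whenever $L\in\cL$ and $W$ is an open set meeting $L$.
\end{definition}

\subsection{Restricted numerators and denominators}

Put $\cL_{P,Q}:=\{L_{\p,\q}:\p\in P,\ \q\in Q\}$. As in \cite{HKN}, the pair
$(P,Q)$ \underline{has property (TDS)} if some subcollection of $\cL_{P,Q}$ is
totally dense. One looks for such subcollections in order to prove that
\begin{equation}\label{conclusion}
\begin{gathered}
\UA_{P,Q}(\psi)\sm\textstyle\bigcup_{R\in\cR}R\ \text{ is uncountable and dense
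for all $\psi$ as above and all}\\
\text{countable families $\cR$ of analytic submanifolds of $\mr$ of positive
codimension.}
\end{gathered}
\end{equation}
The first result below was announced in \cite[\S8]{KMWW}.

\begin{thm}[{\cite[Theorem 1.5]{HKN}}]\label{A}
In each of the following cases $\cL_{P,Q}$ is totally dense and
\eqref{conclusion} holds:
\begin{itemize}
\item[\rm(a)] $P$ is a subgroup of $\Z^m$ of rank at least $m-n+2$, and
$Q=\Z^n\nz$;
\item[\rm(b)] $\sup_{\bx\in\R^m}\dist(\bx,P)<\infty$, and
$Q=(Q_1\times\dots\times Q_n)\nz$ for nonempty sets $Q_i\subseteq\Z$, two or more
of which are infinite.
\end{itemize}
\end{thm}

Write $\pi(\bx):=\bx/\|\bx\|$ for $\bx\ne0$. The set $P$ is
\underline{logarithmically dense} in a linear subspace $H\subseteq\R^m$ if for
all $\bx\in H\nz$ and $\varepsilon>0$ there is an unbounded sequence
$\p_i\in P\nz$ with $\|\pi(\p_i)-\pi(\bx)\|<\varepsilon$ and
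$\|\p_{i+1}\|/\|\p_i\|\to1$. The unit vectors of a $(k+1)$-dimensional linear
subspace of $\R^n$ form a \underline{$k$-subsphere} of $\Sph$, and those of a
$(k+1)$-dimensional linear half-space form a \underline{$k$-halfsphere}.

\begin{thm}[{\cite[Theorem 1.6]{HKN}}]\label{B}
Let $0\le k\le\min(n-2,m)$, and let $P\ne\varnothing$ be logarithmically dense in
a subspace $H\subseteq\R^m$ of dimension $m-k$. Assume that for every $C>0$ the
closure of $\{\pi(\q):\q\in Q,\ \|\q\|\ge C\}$ contains two $k$-halfspheres that
lie in no common $k$-subsphere. Then $(P,Q)$ has property {\rm(TDS)} and
\eqref{conclusion} holds.
\end{thm}

This applies, for example, to prime numerators and to inhomogeneous
approximation; see \cite[\S\S1.2--1.3]{HKN}. The main results of \cite{HKN} are
two more general statements, Theorems~\ref{C} and~\ref{D} below, and our purpose
is to simplify their proofs. We do not revisit the optimality results of
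\cite[\S\S6--7]{HKN}.

\subsection{The structure of the paper}

In \S\ref{statements} we state Theorems~\ref{C} and~\ref{D} and our criterion,
and compare the argument with the original one. Theorem~\ref{B} is deduced in
\S\ref{proofB}. The whole proof of Theorems~\ref{C} and~\ref{D} is contained in
\S\S\ref{density}--\ref{proofs}. Theorem~\ref{A} is treated in \S\ref{proofA}.
The passage to \eqref{conclusion}, which is Khintchine's argument, is included in
\S\ref{khintchine} for completeness. No result of \cite{HKN} or \cite{KMWW} is
assumed.

\section{Main results}\label{main}

\subsection{Two theorems and one criterion}\label{statements}

Rescaling $(\p,\q)$ does not change $L_{\p,\q}$, so we take parameters in
$\tmn:=\R^m\times\Sph$. For $E\subseteq\tmn$ put
$$
\cL_E:=\{L_\br:\br\in E\},\qquad \Lambda(E):=\bigcup_{\br\in E}L_\br,\qquad
\pm E:=E\cup(-E).
$$
Thus $A\in\Lambda(E)$ exactly when $(A\theta,\theta)\in E$ for some
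$\theta\in\Sph$. Property (TDS) for $E$ means that $\cL_E$ has a totally dense
subcollection. Note that $\cL_{\pm E}=\cL_E$, and that $\cL_{P,Q}=\cL_E$ for
\begin{equation}\label{EPQ}
E=\pm\big\{(\p/\|\q\|,\ \q/\|\q\|):\p\in P,\ \q\in Q\big\}.
\end{equation}

\begin{thm}[{\cite[Theorem 2.1]{HKN}}]\label{C}
Let $0\le k\le\min(n-1,m)$. A set $E\subseteq\tmn$ has property {\rm(TDS)} as soon
as one of the following holds, where $H,H_i$ denote $(m-k)$-dimensional linear
subspaces of $\R^m$ and $\Phi,\Phi_i$ denote $k$-subspheres of $\Sph$:
\begin{itemize}
\item[\rm(a)] $H\times(\Phi_1\cup\Phi_2)\subseteq\overline E$ for some $H$ and
$\Phi_1\ne\Phi_2$;
\item[\rm(b)] $(H_1\cup H_2)\times\Phi\subseteq\overline E$ for some $H_1\ne H_2$
and $\Phi$;
\item[\rm(c)] $H\times\Phi\subseteq\overline{E\sm(H\times\Phi)}$ for some $H$ and
$\Phi$.
\end{itemize}
\end{thm}

\begin{thm}[{\cite[Theorem 2.3]{HKN}}]\label{D}
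Let $H$ be a closed linear half-space of $\R^m$, and let
$\Theta=\Theta_1\sqcup\Theta_2\subseteq\Sph$, where either part may be empty. A
set $E\subseteq\tmn$ has property {\rm(TDS)} if all of the following hold:
\begin{itemize}
\item[\rm(a)] $H\times\Theta_1\subseteq\overline E$;
\item[\rm(b)] $H\times\{\theta\}\subseteq\overline{E\sm(H\times\{\theta\})}$ for
each $\theta\in\Theta_2$;
\item[\rm(c)] $0\in\conv\big(\overline{\Theta\sm\{\theta\}}\big)$ for each
$\theta\in\Theta_1$, and $0\in\conv\big(\overline{\Theta_2}\big)$ if
$\Theta_1=\varnothing$.
\end{itemize}
\end{thm}

Here $\conv$ denotes the convex hull in $\R^n$. We shall see that all these
hypotheses serve to make one particular set nowhere dense.

\begin{definition}
A \underline{cover} is a closed set $D\subseteq\tmn$ with $D=-D$ and
$\Lambda(D)=\mr$. If $\overline E$ contains a cover, the \underline{core} of $E$
is the intersection of all covers contained in $\overline E$.
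\end{definition}

\begin{theorem}\label{criterion}
Let $E\subseteq\tmn$. Suppose that $\overline E$ contains a cover and that the
core $Z$ of $E$ is nowhere dense in $\overline E$. Then $\cL:=\cL_{E\sm Z}$ is
totally dense. Moreover, each of the sets \eqref{star} contains an open
neighborhood of $L\cap W$.
\end{theorem}

For an illustration, take $m=1$, $n=2$, $P=\Z$ and
$Q=\{(1,j):j\in\N\}\cup\{(0,1)\}$. The set $\overline E$ parametrizes all
horizontal lines in $\R^2$ and countably many others. A cover inside
$\overline E$ cannot omit a horizontal line, so these lines form the core. They
are precisely the ones discarded by hand in \cite[\S8.2]{HKN}.

\smallskip

Several ideas below come from \cite{HKN}: the space $\tmn$, the passage to
closures (Lemma~3.1 there), the two families of dense collections
(Propositions~3.4 and~3.5), and the principle that total density holds at $L_\br$
if density survives the deletion of a neighborhood of $\pm\br$ (Lemma~4.2). Our
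Lemmas~\ref{closure}, \ref{covers} and~\ref{key} are variants of these
statements. The proof becomes simpler in two places.

The main change is the choice of the subcollection. In \cite[Proposition~4.3]{HKN}
one keeps only the parameters lying in disjoint neighborhoods of finitely many
sets. This can shrink $\overline E$, so the sets must be chosen in advance to
work for all $\br$ at once. For Theorem~\ref{D} that choice uses a modification
of $\Theta_1,\Theta_2$ and an extension of Carath\'eodory's theorem
\cite[Lemma~5.2 and Theorem~5.1]{HKN}. Deleting a nowhere dense set leaves
$\overline E$ unchanged. Each remaining $\br$ can then use its own cover, and all
three of these steps disappear.

Secondly, we work with closed families that pass through \emph{every} matrix. The
open set required for total density is then just the complement of a closed union
of subspaces. This replaces the angle estimates and the explicit construction of
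\cite[Lemmas~4.1 and~4.2]{HKN}. The generic rank argument of
\cite[Lemma~3.2]{HKN} is not needed either.

\subsection{Proof of Theorem \ref{B}}\label{proofB}

We check that the set \eqref{EPQ} satisfies (a) or (c) of Theorem~\ref{C}, which
is the route taken in \cite[\S2.2]{HKN}. For \eqref{conclusion}, see
\S\ref{khintchine}. First,
\begin{equation}\label{rescale}
\dist(\bx,t^{-1}P)\to0\ \text{ as }t\to\infty,\quad\text{for every }\bx\in H.
\end{equation}
For $\bx=0$ this holds because $P\ne\varnothing$. Otherwise fix $\varepsilon>0$,
take $\p_i$ from the definition of logarithmic density, and let $i(t)$ be the
least index with $\|\p_{i(t)}\|\ge t\|\bx\|$. Then $i(t)\to\infty$, so minimality
gives $\|\p_{i(t)}\|/t\to\|\bx\|$. Hence
$\limsup\|\p_{i(t)}/t-\bx\|\le\varepsilon\|\bx\|$, proving \eqref{rescale}.

Next we claim that for every $k$-subsphere $\Phi$ there is a $k$-subsphere
$\Phi'$ with
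\begin{equation}\label{next}
H\times\Phi'\subseteq\overline{E\sm(\R^m\times\Phi)}.
\end{equation}
Of the two halfspheres provided for $C=j\in\N$, one is not contained in $\Phi$.
Call its closure $\Psi_j$; then $\Psi_j\sm\Phi$ is dense in $\Psi_j$. As the
orthogonal group is compact, a subsequence of the $\Psi_j$ converges in the
Hausdorff metric to a closed $k$-halfsphere $\Psi$. Every $\theta\in\Psi$ is
therefore a limit of directions $\pi(\q_j)\notin\Phi$ with $\q_j\in Q$ and
$\|\q_j\|\to\infty$. By \eqref{rescale} with $t=\|\q_j\|$, the right side of
\eqref{next} contains $H\times\Psi$. Being symmetric, it contains $H\times\Phi'$
for $\Phi':=\Psi\cup(-\Psi)$.

One application of the claim gives a $k$-subsphere $\Phi$ with
$H\times\Phi\subseteq\overline E$. Apply it again to this $\Phi$. We obtain (a)
if $\Phi'\ne\Phi$, and (c) if $\Phi'=\Phi$. \qed

\section{Closures and two families of covers}\label{density}

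\begin{lemma}\label{closure}
$\overline{\Lambda(S)}=\Lambda(\overline S)$ for every $S\subseteq\tmn$.
\end{lemma}

\begin{proof}
If $A_i\to A$ and $(A_i\theta_i,\theta_i)\in S$, then
$(A\theta,\theta)\in\overline S$ for any subsequential limit $\theta$ of the unit
vectors $\theta_i$. Conversely, if points $(\p_i,\theta_i)\in S$ tend to
$(A\theta,\theta)$, then the matrices
$A+(\p_i-A\theta_i)\theta_i^\top\in L_{\p_i,\theta_i}$ tend to $A$.
\end{proof}

\begin{lemma}\label{covers}
The following sets are covers:
\begin{itemize}
\item[\rm(i)] $H\times\Phi$, for an $(m-k)$-dimensional subspace $H\subseteq\R^m$
and a $k$-subsphere $\Phi$;
\item[\rm(ii)] $\pm(H\times\Sigma)$, for a half-space
$H=\{\bx\in\R^m:\bu^\top\bx\ge0\}$ and a closed set $\Sigma\subseteq\Sph$ with
$0\in\conv(\Sigma)$.
\end{itemize}
\end{lemma}

\begin{proof}
Both sets are closed and symmetric. Let $A\in\mr$. In (i), $A$ induces a linear
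map from the $(k+1)$-dimensional space $\Span\Phi$ to the $k$-dimensional space
$\R^m/H$. Its kernel contains some $\theta\in\Phi$, and then $A\theta\in H$. In
(ii), the linear form $\theta\mapsto\bu^\top A\theta$ cannot be negative on all
of $\Sigma$, so $A\theta\in H$ for some $\theta\in\Sigma$.
\end{proof}

\section{From covers to total density}\label{total}

\begin{lemma}\label{key}
Let $S\subseteq\tmn$, let $D\subseteq\overline S$ be a cover, let
$\br\in\tmn\sm D$, and let $W\subseteq\mr$ be open. Then $L_\br\cap W$ has an
open neighborhood contained in the closure of the union of those members of
$\cL_S$ that meet $L_\br\cap W$.
\end{lemma}

\begin{proof}
Write $\br=(\p_0,\theta_0)$. We first check that the set
$$
G:=\{\bs\in\tmn:\ \bs\ne\pm\br,\ \ L_\bs\cap L_\br\cap W\ne\varnothing\}
$$
is open. Let $\bs=(\p,\theta)\in G$ and $A\in L_\bs\cap L_\br\cap W$. Since
$\bs=(A\theta,\theta)$ and $\br=(A\theta_0,\theta_0)$, we have
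$\theta\ne\pm\theta_0$. Choose $\bv\in\R^n$ with $\bv^\top\theta_0=0$ and
$\bv^\top\theta\ne0$. For $\bs'=(\p',\theta')$ near $\bs$ the matrix
$$
A+\frac{(\p'-A\theta')\,\bv^\top}{\bv^\top\theta'}
$$
lies in $L_{\bs'}\cap L_\br$, and it tends to $A\in W$ as $\bs'\to\bs$. So $G$ is
open.

By Lemma~\ref{closure}, the set $\Omega:=\mr\sm\Lambda(D\sm G)$ is open. It
contains $L_\br\cap W$: as $\pm\br\notin D$, any $\bs\in D$ for which $L_\bs$
meets $L_\br\cap W$ belongs to $G$. Finally, $D$ is a cover and $G$ is open, so
\[
\Omega\subseteq\Lambda(D\cap G)\subseteq\Lambda\big(\overline{S\cap G}\big)
=\overline{\Lambda(S\cap G)}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{criterion}]
Put $S:=E\sm Z$. Since $Z$ is nowhere dense in $\overline E$, we have
$\overline S=\overline E$. Hence $\cL_S$ is dense by Lemma~\ref{closure}. By the
definition of $Z$, each $\br\in S$ lies outside some cover
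$D\subseteq\overline S$, and Lemma~\ref{key} applies.
\end{proof}

\section{Proof of the main results}\label{proofs}

Replacing $E$ by $\pm E$ preserves both $\cL_E$ and the hypotheses, so we assume
that $E=-E$. Call a subset of $\overline E$ \underline{thin} if it is nowhere
dense in $\overline E$. Subsets and finite unions of thin sets are thin, and so
is any set that is nowhere dense in some subset of $\overline E$. A closed set
$N\subseteq\overline E$ is thin exactly when it lies in the closure of
$\overline E\sm N$. By Theorem~\ref{criterion}, it suffices to find a cover in
$\overline E$ and to show that the core $Z$ is thin.

\subsection{Proof of Theorem \ref{C}}

In cases (a) and (b), Lemma~\ref{covers}(i) gives two covers
$D_1,D_2\subseteq\overline E$. Their intersection, which is
$H\times(\Phi_1\cap\Phi_2)$ or $(H_1\cap H_2)\times\Phi$, contains $Z$ and is
nowhere dense in $D_1$. In case (c), $Z$ lies in the cover $H\times\Phi$, which
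is thin by assumption. \qed

\subsection{Proof of Theorem \ref{D}}

By (a) and (b), $H\times\overline\Theta\subseteq\overline E$. By (c),
$0\in\conv(\overline\Theta)$, which means that $0\in\conv(\Sigma)$ for some
finite $\Sigma\subseteq\overline\Theta$. Lemma~\ref{covers}(ii) shows that
$\pm(H\times\Sigma)\subseteq\overline E$ is a cover, and so it contains $Z$.
Since $Z=-Z$ and $\Sigma$ is finite, it remains to show that
$Z\cap(H\times\{\theta\})$ is thin for each $\theta\in\Sigma$. Put
$\Sigma':=\overline{\Theta\sm\{\theta\}}$.

\medskip
\noindent{\bf Case 1.} $\theta\in\Theta_2\cup\Sigma'$. Then all of
$H\times\{\theta\}$ is thin. For $\theta\in\Theta_2$ this follows from (b). For
$\theta\in\Sigma'$ the set lies in the closure of
$H\times(\Theta\sm\{\theta\})\subseteq\overline E$.

\medskip
\noindent{\bf Case 2.} $\theta\notin\Theta_2\cup\Sigma'$. Then $\theta$ is an
isolated point of $\Theta$ and belongs to $\Theta_1$. By (c) and
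Lemma~\ref{covers}(ii), $\pm(H\times\Sigma')\subseteq\overline E$ is a cover, so
it contains $Z$. As $\theta\notin\Sigma'$, it follows that
$$
Z\cap(H\times\{\theta\})\subseteq\big(H\cap(-H)\big)\times\{\theta\}
=\partial H\times\{\theta\},
$$
which is nowhere dense in $H\times\{\theta\}$. \qed

\section{Collections with empty core: proof of Theorem \ref{A}}\label{proofA}

When the core is empty, Theorem~\ref{criterion} says that $\cL_E$ itself is
totally dense. We show that this happens for the set \eqref{EPQ}; for
\eqref{conclusion}, see \S\ref{khintchine}. In both cases $H:=\Span P$ lies
within bounded distance of $P$, so \eqref{rescale} holds. Consequently
$H\times\{\pm\theta\}\subseteq\overline E$ whenever $\theta=\lim\pi(\q_j)$ with
$\q_j\in Q$ and $\|\q_j\|\to\infty$.

In case (a) every $\theta\in\Sph$ is such a limit. Put $k:=m-\dim H$. Then
$\overline E$ contains the cover $H\times\Phi$ for every $k$-subsphere $\Phi$,
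and these covers have no common point because $k\le n-2$.

In case (b), let $\be_i$ be the $i$th standard basis vector. If $Q_i$ is
infinite, then $\be_i$ or $-\be_i$ is such a limit. Hence $\overline E$ contains
two disjoint covers of the form $\R^m\times\{\pm\be_i\}$. \qed

\section{Proof of \texorpdfstring{\eqref{conclusion}}{(1.3)}}\label{khintchine}

All the totally dense collections above were obtained from
Theorem~\ref{criterion}, so the following statement completes the proofs of
Theorems~\ref{A} and~\ref{B}. The argument is Khintchine's; compare
\cite[Theorem~1.5]{KMWW}. We write it out because $P$ and $Q$ need not be
countable and the submanifolds need not be closed.

\begin{proposition}
If a collection $\cL\subseteq\cL_{P,Q}$ satisfies the conclusions of
Theorem~\ref{criterion}, then \eqref{conclusion} holds.
\end{proposition}

\begin{proof}
Points may be added to $\cR$, so it is enough to prove density. The union of the
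members of $\cR$ is contained in a union of compact sets $K_1,K_2,\dots$, where
$K_j$ lies in the zero set of an analytic function $f_j\not\equiv0$ on an open
ball $U_j$. Let $W_1$ be any open ball. Choose $L_1=L_{\p_1,\q_1}\in\cL$ meeting
it, with $(\p_1,\q_1)\in P\times Q$, and put $t_1:=|\q_1|$.

Suppose that $L_j=L_{\p_j,\q_j}\in\cL$ meets an open ball $W_j$ and that
$t_j\ge|\q_j|$. We claim that $\overline{L_{j+1}\sm K_j}$ meets $L_j\cap W_j$ for
some $L_{j+1}\in\cL$. If $L_j\cap W_j\not\subseteq K_j$, take $L_{j+1}=L_j$.
Otherwise $L_j\cap W_j\subseteq U_j$, so the members of $\cL$ meeting
$L_j\cap W_j$ fill a dense subset of a nonempty open part of $U_j$. For one of
them, $L_{j+1}$, the function $f_j$ does not vanish identically on the convex set
$L_{j+1}\cap U_j$. Its zeros are then nowhere dense in that set, and the claim
follows.

Write $L_{j+1}=L_{\p_{j+1},\q_{j+1}}$ with $(\p_{j+1},\q_{j+1})\in P\times Q$,
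and put $t_{j+1}:=\max(t_j+1,|\q_{j+1}|)$. By the claim, there is an open ball
$W_{j+1}$ meeting $L_{j+1}$ such that
$$
\overline{W_{j+1}}\subseteq\{A\in W_j\sm K_j:\ |A\q_j-\p_j|<\psi(t_{j+1})\}.
$$
By compactness the balls $W_j$ have a common point $A$. It lies in $W_1$ and in
none of the $K_j$, and $(\p_j,\q_j)$ solves \eqref{system} for
$t_j\le t\le t_{j+1}$. Since $t_j\to\infty$, we get $A\in\UA_{P,Q}(\psi)$.
\end{proof}

\end{document}
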